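\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\Sch{\mathscr{S}}
\newcommand\HH{\mathscr{H}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\m{\mathfrak{m}}
\newcommand\qbin[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\nor{nor}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cores{cor}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Extensions between simple modules of $\GL_n(q)$]{On the extensions between simple modules of $\GL_n(q)$ in non-defining characteristic}
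\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimension of the self-extension group of every simple module of $\GL_n(q)$ in every characteristic $\ell\nmid q$. It is the number of normal nodes of certain partitions in the Harish-Chandra label of the module. More generally, we show that $\Ext^1$ between any two simple modules is the corresponding $\Ext^1$ over $q$-Schur algebras plus an explicit term given by branching for symmetric groups. This removes all the restrictions on $\ell$ and on the modules from the degree one comparison theorems of Cline--Parshall--Scott, Brundan--Dipper--Kleshchev and Shalotenko. As applications, we show that the existence of a self-extension depends only on the Harish-Chandra series, and we describe the first cohomology when $\ell$ divides $q-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
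\tableofcontents

\section{Introduction}

Let $n\in\Z_{\geq1}$, let $q$ be a power of a prime $p$, and set $G_n:=\GL_n(q)$. Let $k$ be an algebraically closed field of characteristic $\ell\notin\{0,p\}$, and let $e$ be the order of $q$ modulo $\ell$. We fix a complete discrete valuation ring $\OO$ with residue field $k$, whose fraction field $K$ has characteristic zero and contains the $|G_n|$-th roots of unity.

The simple $kG_n$-modules were classified by Dipper and James, and we use the Harish-Chandra form of the classification. A simple module $S$ has a \emph{cuspidal support}. This is a multiset of cuspidal simple modules $\sigma$ of groups $G_{d(\sigma)}$, with multiplicities $m_\sigma$ such that $\sum_\sigma m_\sigma d(\sigma)=n$. The module $S$ is determined by its support together with a simple module $D_\sigma(S)$, for each $\sigma$, of the Iwahori--Hecke algebra $\HH_{m_\sigma}(q^{d(\sigma)})$ of the symmetric group $\Sym_{m_\sigma}$.

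\begin{dfn}\label{basic}
Let $L$ be a product of groups $G_d$. We call an irreducible $K$-character of $L$ \emph{basic} if it lies in the Lusztig series of a semisimple element of order prime to $\ell$. Let $\tilde I_L\subseteq\OO L$ be the common annihilator of the modules affording the basic characters, and let $I_L$ be its image in $kL$. We write $I_n:=I_{G_n}$ and $\Sch_n:=kG_n/I_n$.
\end{dfn}

The algebra $\Sch_n$ has the same simple modules as $kG_n$, and it is Morita equivalent to a direct sum of tensor products of $q$-Schur algebras (\cite{DJ,Ta,CPS,BDK}). This expresses the decomposition numbers of $G_n$ through those of quantum general linear groups. The corresponding problem for extensions is to determine the cokernel of the inclusion
\[
\Ext^1_{\Sch_n}(S,T)\hookrightarrow\Ext^1_{kG_n}(S,T).
\]
Cline, Parshall and Scott \cite{CPS} showed that the cokernel vanishes if $S$ is trivial and $\ell\nmid q-1$. Brundan, Dipper and Kleshchev \cite{BDK} and Shalotenko \cite{Sh} proved its vanishing for further pairs, under restrictions on $\ell$ and on the labels. In particular, for $\ell\nmid q-1$ the simple modules in the unipotent principal series have no self-extensions. The cokernel is not zero in general, as the Brauer trees of $G_n$ already show. To our knowledge, neither the cokernel nor the self-extension groups had been determined. For the self-extension problem in defining characteristic and for symmetric groups, see \cite{BNP,TZ,GKMM}.

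For a cuspidal simple module $\sigma$, let $c(\sigma)$ be the number of cuspidal irreducible $K$-characters whose reduction is $\sigma$. This is an elementary count of roots of unity (Lemma \ref{cusp}). Our first result treats the cuspidal case.

\begin{thm}\label{main1}
Let $\sigma$ be a cuspidal simple $kG_d$-module. Then $\Ext^1_{kG_d}(\sigma,\sigma)$ is one-dimensional if $c(\sigma)\geq2$, and it is zero if $c(\sigma)=1$.
\end{thm}

If $c(\sigma)\geq2$, then $q^{d(\sigma)}=1$ in $k$, so $D_\sigma(S)$ is a module for $k\Sym_{m_\sigma}$. Our second result computes the cokernel for every $\ell\neq p$ and every pair of simple modules.

\begin{thm}\label{main2}
Let $S$ and $T$ be simple $kG_n$-modules.

1) If their cuspidal supports differ, then $\Ext^1_{kG_n}(S,T)=\Ext^1_{\Sch_n}(S,T)$.

2) If their cuspidal supports agree, then
\[
\dim\Ext^1_{kG_n}(S,T)=\dim\Ext^1_{\Sch_n}(S,T)+\sum_\sigma\dim\Hom_{k\Sym_{m_\sigma-1}}\bigl(D_\sigma(S),D_\sigma(T)\bigr).
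\]
Here $\sigma$ runs over the distinct members of the support such that $c(\sigma)\geq2$ and $D_\rho(S)\cong D_\rho(T)$ for all $\rho\neq\sigma$.
\end{thm}

For $S\not\cong T$ this is a reduction to $q$-Schur algebras and symmetric groups, where the relevant dimensions are not known in general. For $S=T$ the answer is completely explicit. Write $\nor(\lambda)$ for the number of normal nodes of an $\ell$-regular partition $\lambda$, and $D^\lambda$ for the simple module of the symmetric group labelled by $\lambda$.

\begin{thm}\label{main3}
Let $S$ be a simple $kG_n$-module. For each $\sigma$ in its cuspidal support with $c(\sigma)\geq2$, write $D_\sigma(S)=D^{\lambda_\sigma}$. Then
\[
\dim\Ext^1_{kG_n}(S,S)=\sum_{\sigma:\ c(\sigma)\geq2}\nor(\lambda_\sigma).
\]
\end{thm}

Here is an outline of the proofs. A self-extension of a cuspidal module is detected by the endomorphism algebra of the Gelfand--Graev module, which is known over $\OO$. We compute certain relative traces in this algebra over $K$ and reduce them to $k$. This gives an upper bound in Theorem \ref{main1}, and the lifts of $\sigma$ to characteristic zero give a matching lower bound. For Theorem \ref{main2} we note that multiplication by $I_n$ commutes with Harish-Chandra restriction. It follows that the obstruction for an extension to be an $\Sch_n$-module lies in the cuspidal parts of its restrictions. A corestriction argument shows that every possible obstruction occurs.

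Section 2 collects the known results that we need. Theorem \ref{main1} is proved in Section 3, and Theorem \ref{main2} in Section 4. In Section 5 we deduce Theorem \ref{main3} and give the applications. A polynomial identity used in Section 3 is verified in the appendix.

\section{Preliminaries}

All modules are finitely generated. Let $P=LU$ be a standard parabolic subgroup of $G_n$, and set $e_U:=|U|^{-1}\sum_{u\in U}u$. The Harish-Chandra restriction of a module $M$ is the $L$-module $r_LM:=e_UM$. For $L=G_d\times G_{n-d}$ we write $r_dM$, where $P$ is the stabilizer of the span of the first $d$ basis vectors. When we regard $r_dM$ as a $G_d$-module, we use the first factor of $L$. Harish-Chandra induction is denoted by $\times$.

Harish-Chandra induction and restriction are exact, biadjoint and transitive, and they satisfy the Mackey formula. Up to isomorphism they depend only on $L$ and not on $P$ (\cite{DD,HL}). A module is \emph{cuspidal} if all its proper Harish-Chandra restrictions vanish. Subquotients and extensions of cuspidal modules are cuspidal. By adjunction, there are no nonzero homomorphisms in either direction between a cuspidal module and a properly induced one.

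We identify a semisimple class $s$ of $G_d$ with its multiset of eigenvalues, which we lift to roots of unity in $K$ by a fixed embedding. A multiset is called \emph{stable} if $x\mapsto x^q$ permutes it. Let $\chi_s$ be the generic irreducible character in the Lusztig series of $s$. It is cuspidal if and only if $s$ is a single orbit of $x\mapsto x^q$, and all cuspidal characters are of this form.

\begin{lem}[{\cite{J,FS}}]\label{cusp}
The reduction of a cuspidal character $\chi_s$ of $G_d$ is simple, and every cuspidal simple $kG_d$-module arises in this way. If the $\ell'$-parts of $s$ and $s'$ are conjugate, then the cuspidal characters $\chi_s$ and $\chi_{s'}$ have the same reduction. Otherwise they lie in different $\ell$-blocks.
\end{lem}

In particular, $c(\sigma)\geq2$ implies $\ell\mid q^{d(\sigma)}-1$. For a multiset $\tau=\{\sigma_1,\dots,\sigma_r\}$ of cuspidal simple modules we put $Y_\tau:=\sigma_1\times\cdots\times\sigma_r$. If $\sigma\in\tau$, then $\tau-\sigma$ is the multiset obtained by deleting one copy of $\sigma$.

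\begin{lem}[{\cite{J,Hi,GHM}}]\label{HC}
1) A simple module $S$ is a quotient of $Y_\tau$ for a unique $\tau$, its cuspidal support, and then it is also a submodule of $Y_\tau$. If $\tau\neq\tau'$, then $\Hom(Y_\tau,Y_{\tau'})=0$.

2) We have $\HH_\tau:=\End(Y_\tau)\cong\bigotimes_\sigma\HH_{m_\sigma}(q^{d(\sigma)})$. Induction identifies $\HH_{\tau-\sigma}$ with the parabolic subalgebra in which $m_\sigma$ is replaced by $m_\sigma-1$.

3) The map $S\mapsto\Hom(Y_\tau,S)=\bigotimes_\sigma D_\sigma(S)$ is a bijection from the simple modules with support $\tau$ to the simple $\HH_\tau$-modules.
\end{lem}

The algebra $\HH_\tau$ is symmetric, so the following theorem of Cabanes applies to $Y_\tau$.

\begin{lem}[{\cite[Theorem 1.25]{CE}}]\label{cab}
Let $Y$ be a module such that $\End(Y)$ is a Frobenius algebra. Let $\mathrm{mod}_Y$ be the full subcategory of the modules which are images of endomorphisms of some $Y^{\oplus r}$. Then $\Hom(Y,-)$ is a fully faithful functor from $\mathrm{mod}_Y$ to $\End(Y)$-modules.
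\end{lem}

\begin{lem}[{\cite[\S9]{CPS}, \cite{BDK}}]\label{schur}
The ideal $I_n$ annihilates every simple $kG_n$-module. The algebra $\Sch_n$ is Morita equivalent to a direct sum of tensor products of $q$-Schur algebras $S_{q^a}(b,b)$. In particular it is quasi-hereditary, and so $\Ext^1_{\Sch_n}(S,S)=0$ for every simple module $S$.
\end{lem}

Let $\Gamma_d$ be the Gelfand--Graev module of $\OO G_d$. It is projective, and its character is $\sum_s\chi_s$, where $s$ runs over the semisimple classes. We have
\begin{equation}\label{degree}
\chi_s(1)=\frac{|G_d|_{p'}\,|C_{G_d}(s)|_p}{|C_{G_d}(s)|_{p'}} .
\end{equation}
Moreover $r_j\Gamma_d\cong\Gamma_j\otimes\Gamma_{d-j}$, because both sides are projective and have the same character. The constituent $\chi_{s_1}\otimes\chi_{s_2}$ of this module comes from $\chi_{s_1\sqcup s_2}$. See \cite{DM} for these facts.

An element of $E_d:=\End_{\OO G_d}(\Gamma_d)$ acts on each $\chi_s$ by a scalar, so $E_d$ is an algebra of $K$-valued functions of $s$. The following description is due to Helm and Helm--Moss. Li and Shotton gave another proof, in the equivalent form that $E_d$ is spanned by the Brauer characters of $G_d$ in characteristic $p$.

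\begin{lem}[{\cite{He,HM,LS}}]\label{GG}
The algebra $E_d$ consists of the functions $s\mapsto f(s)$ with $f\in\OO[x_1^{\pm1},\dots,x_d^{\pm1}]^{\Sym_d}$.
\end{lem}

\section{Self-extensions of cuspidal modules}

In this section we construct elements of $E_d$ which act as zero on all cuspidal modules, and use them to prove Theorem \ref{main1}.

\subsection{Relative traces}
Set $y_i:=x_i-1$, and let $a_j$ be the $j$-th elementary symmetric polynomial in $y_1,\dots,y_d$. Then
\[
\Lambda:=\Z[x_1,\dots,x_d]^{\Sym_d}=\Z[a_1,\dots,a_d].
\]

\begin{dfn}
For $0<j<d$ and $f\in\Z[x_1,\dots,x_j]^{\Sym_j}$, we define
\[
\Sh_j(f):=\sum_{\substack{J\subseteq\{1,\dots,d\}\\ |J|=j}}f(x_J)\prod_{i\in J,\ l\notin J}\frac{x_i^q-x_l}{x_i-x_l}.
\]
\end{dfn}

This is a variant of the symmetrization which defines the Hall--Littlewood polynomials. Its product with the Vandermonde determinant is an alternating polynomial, so $\Sh_j(f)\in\Lambda$.

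\begin{lem}\label{leading}
As a polynomial in $y_1,\dots,y_d$, the element $\Sh_j(1)$ has constant term $\qbin{d}{j}{q}$, and
\[
\Sh_j(y_1\cdots y_j)=q^{j(d-j)}a_j+(\text{terms of degree}>j).
\]
\end{lem}

\begin{proof}
We have $x_i^q-x_l=qy_i-y_l+(\text{terms of degree}\geq2)$. The lemma therefore follows from the identities
\begin{equation}\label{HLid}
\sum_{|J|=j}\ \prod_{i\in J,\,l\notin J}\frac{qy_i-y_l}{y_i-y_l}=\qbin{d}{j}{q},\qquad
\sum_{|J|=j}\ \prod_{i\in J}y_i\prod_{i\in J,\,l\notin J}\frac{qy_i-y_l}{y_i-y_l}=q^{j(d-j)}a_j .
\end{equation}
The first sum is a polynomial of degree zero, and it is evaluated by letting $y_1\gg\dots\gg y_d$. The second identity says that the Hall--Littlewood polynomial $P_{(1^j)}(y;q^{-1})$ equals $a_j$, see \cite[III, (2.2), (2.8)]{M}.
\end{proof}

For an orbit $o$ of $x\mapsto x^q$ and a stable multiset $s$, let $m_o(s)$ be the common multiplicity in $s$ of the elements of $o$. The next lemma is proved in the appendix.

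\begin{lem}\label{evaluation}
For every semisimple class $s$ of $G_d$,
\[
\Sh_j(f)(s)=\sum_{s_1}f(s_1)\prod_o\qbin{m_o(s)}{m_o(s_1)}{q^{|o|}},
\]
where $s_1$ runs over the stable submultisets of $s$ of size $j$.
\end{lem}

\begin{prop}\label{kills}
Let $M$ be a cuspidal $kG_d$-module and let $\gamma\in\Hom_{\OO G_d}(\Gamma_d,M)$. Regard $\Sh_j(f)$ as an element of $E_d$. Then $\gamma\circ\Sh_j(f)=0$.
\end{prop}

\begin{proof}
Write $G=G_d$, and let $P=LU$ with $L=G_j\times G_{d-j}$. Consider the polynomial
\[
v:=\prod_{i\leq j<l}\frac{x_i^q-x_l^q}{x_i-x_l}.
\]
We evaluate $v$ at a semisimple class $(s_1,s_2)$ of $L$. The $q$-th power map permutes the pairs $(x,x')\in s_1\times s_2$ with $x\neq x'$, so these pairs contribute $1$ in total. A pair $(x,x)$ contributes $qx^{q-1}$, and $\prod_{x\in o}x^{q-1}=1$ for each orbit $o$. Hence
\[
v(s_1,s_2)=\prod_oq^{|o|\,m_o(s_1)m_o(s_2)}=\frac{|C_G(s)|_p}{|C_L(s_1,s_2)|_p},\qquad s:=s_1\sqcup s_2 .
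\]

By Lemma \ref{GG}, the polynomial $fv$ defines an $\OO L$-endomorphism $h$ of $e_U\Gamma_d\cong\Gamma_j\otimes\Gamma_{d-j}$. The relative trace $z:=\sum_{g\in G/P}g\,h\,e_U\,g^{-1}$ lies in $E_d$. Taking its trace on the constituent $\chi_s$ and using \eqref{degree}, we get
\[
z(s)=[G:P]\sum_{s_1\sqcup s_2=s}f(s_1)v(s_1,s_2)\frac{\chi_{s_1}(1)\chi_{s_2}(1)}{\chi_s(1)}
=\sum_{s_1\sqcup s_2=s}f(s_1)\frac{|C_G(s)|_{p'}}{|C_L(s_1,s_2)|_{p'}} .
\]
Since $C_G(s)=\prod_o\GL_{m_o(s)}(q^{|o|})$, Lemma \ref{evaluation} shows that $z=\Sh_j(f)$. The image of $z$ lies in the submodule generated by $e_U\Gamma_d$. The map $\gamma$ vanishes on this submodule because $e_UM=0$.
\end{proof}

\subsection{Upper and lower bounds}
Let $\nu$ be the $\ell$-adic valuation of $\Z$.

\begin{lem}\label{onelift}
Let $d>1$, and let $\sigma$ be the reduction of a cuspidal character $\chi_s$ of $G_d$, where $s$ has order $\ell^b$. Then $c(\sigma)=1$ if and only if $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$. In that case $s$ consists of all the primitive $\ell^b$-th roots of unity, and $\nu\bigl(\qbin{d}{j_0}{q}\bigr)=1$ for some $0<j_0<d$.
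\end{lem}

\begin{proof}
By Lemma \ref{cusp}, $c(\sigma)$ is the number of orbits of size $d$ on the $\ell$-power roots of unity. If $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$, then $q$ is a primitive root modulo every power of $\ell$, and so $c(\sigma)=1$.

Conversely, suppose that $c(\sigma)=1$. Then $q$ generates $(\Z/\ell^b\Z)^\times$. Also $\nu(q^d-1)=b$, since otherwise the primitive $\ell^{b+1}$-th roots of unity would lie in orbits of size $d$. For $\ell=2$ the first condition forces $b=d=2$, and this contradicts $8\mid q^2-1$. So $\ell$ is odd, $e=\ell-1$ and $d=e\ell^{b-1}$. As $\nu(q^{ei}-1)=\nu(q^e-1)+\nu(i)$ for all $i\geq 1$, we get $\nu(q^e-1)=1$. Thus $q$ is a primitive root modulo $\ell^2$.

If $b=1$, we take $j_0=1$. If $b>1$, we take $j_0=d/\ell$, for which $\qbin{d}{j_0}{q}$ has the same valuation as $\binom{\ell^{b-1}}{\ell^{b-2}}$, namely $1$.
\end{proof}

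\noindent\textbf{Proof of Theorem \ref{main1}.}
Let $\sigma$ be the reduction of $\chi_s$. There are four steps.

\medskip
\emph{Step 1.} We first show that $\Ext^1(\sigma,\sigma)\neq0$ if $c(\sigma)\geq2$. This is a well-known argument, compare \cite{TZ}. Let $\varpi$ be a uniformizer of $\OO$, and suppose that $H^1(G_d,\End_k(\sigma))=0$. Then two matrix representations over $\OO$ which lift $\sigma$ and agree modulo $\varpi^i$ are conjugate modulo $\varpi^{i+1}$. By induction all lifts have the same character, so $c(\sigma)=1$.

\medskip
\emph{Step 2.} For the upper bounds we reduce to the case where $s$ is an $\ell$-element. Write $s=s'u$ with $\ell'$-part $s'$ and $\ell$-part $u$. Then $C_{G_d}(s')=\GL_{d/\delta}(q^\delta)$ for some $\delta$. By \cite{BR}, the sum of the blocks of $\OO G_d$ attached to $s'$ is Morita equivalent to the sum of the unipotent blocks of this centralizer. The equivalence takes $\chi_s$ to the cuspidal character $\chi_u$, and hence $\sigma$ to the reduction of $\chi_u$. By Lemma \ref{cusp} the number $c(\sigma)$ is unchanged. So we may assume that $s$ is an $\ell$-element.

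If $d=1$, then $\Ext^1(\sigma,\sigma)=\Hom(\F_q^\times,k)$ and $c(\sigma)=\ell^{\nu(q-1)}$, so the theorem holds. From now on let $d>1$.

\medskip
\emph{Step 3.} We show that $\dim\Ext^1(\sigma,\sigma)\leq1$. Since $\Gamma_d$ is projective and contains $\chi_s$ once, the space $W:=\Hom(\Gamma_d,\sigma)$ is one-dimensional, and $f\in\Lambda$ acts on it by the reduction of $f(s)$. The eigenvalues of $s$ reduce to $1$. Therefore $W$ is annihilated by the maximal ideal
\[
\m:=(\ell,a_1,\dots,a_d)\subset\Lambda .
\]

Let $M$ be a self-extension of $\sigma$. We have an exact sequence
\[
0\to W\to\Hom(\Gamma_d,M)\to W\to0
\]
of $E_d$-modules. An element $f\in\m$ induces a map from the quotient $W$ to the submodule $W$, which is a scalar $\lambda_M(f)$. This defines an $\F_\ell$-linear map
\[
\lambda_M:\m/\m^2\to k,\qquad\lambda_M(\ell)=0,
\]
and $\lambda_M$ depends $k$-linearly on the class of $M$.

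Suppose that $M$ does not split. Choose $\gamma:\Gamma_d\to M$ with nonzero image in the quotient $\sigma$. Then $\gamma$ is surjective, so $\Hom(\Gamma_d,M)=\gamma\circ E_d$ by projectivity. This space is two-dimensional, so $E_d$ does not act on it by scalars. By Lemma \ref{GG}, neither does $\Lambda$, and thus $\lambda_M\neq0$. We conclude that $M\mapsto\lambda_M$ is injective.

The module $M$ is cuspidal. By Proposition \ref{kills}, $\lambda_M$ vanishes on the elements $g_j:=\Sh_j(y_1\cdots y_j)$ for $0<j<d$. By Lemma \ref{leading}, in $\m/\m^2$ we have
\begin{equation}\label{triangular}
g_j\in q^{j(d-j)}a_j+\sum_{i>j}\F_\ell\,a_i .
\end{equation}
So $\lambda_M$ is determined by $\lambda_M(a_d)$, and the bound follows.

\medskip
\emph{Step 4.} Finally suppose that $c(\sigma)=1$. Take $j_0$ as in Lemma \ref{onelift} and put $g_0:=\Sh_{j_0}(1)$. By Lemma \ref{leading}, $g_0$ lies in $\m$, and its coefficient at $\ell$ in the basis $\ell,a_1,\dots,a_d$ of $\m/\m^2$ is nonzero. Together with \eqref{triangular}, this shows that $g_0,g_1,\dots,g_{d-1}$ span a hyperplane $H$ of $\m/\m^2$. By Proposition \ref{kills}, every $\lambda_M$ vanishes on $H$.

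The characteristic polynomial of $s$ is the $\ell^b$-th cyclotomic polynomial. So evaluation at $s$ is a ring homomorphism $\Lambda\to\Z$ which maps $\m$ into $\ell\Z$. It annihilates every $g_j$ by Lemma \ref{evaluation}, because $s$ is a single orbit. The induced map $\m/\m^2\to\ell\Z/\ell^2\Z$ therefore vanishes on $H$ but not on $\ell$. Hence $H$ and $\ell$ span $\m/\m^2$. It follows that $\lambda_M=0$ for all $M$, and so $\Ext^1(\sigma,\sigma)=0$. \qed

\section{Extensions between simple modules}

This section is devoted to Theorem \ref{main2}. We obtain it from an exact sequence which involves the cuspidal parts of Harish-Chandra restrictions.

\subsection{Cuspidal parts}
Let $\sigma$ be a cuspidal simple $kG_d$-module with $d\leq n$. For a $kG_n$-module $S$ we define the $kG_{n-d}$-module
\[
\partial_\sigma S:=\Hom_{kG_d}(\sigma,r_dS).
\]

\begin{lem}\label{split}
Let $S$ be a simple $kG_n$-module with support $\tau$, and let $1\leq d\leq n$. There is a decomposition of $k[G_d\times G_{n-d}]$-modules
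\[
r_dS=C_d(S)\oplus N_d(S),\qquad C_d(S)=\bigoplus_{d(\sigma)=d}\sigma\otimes\partial_\sigma S,
\]
where the $G_d$-module $N_d(S)$ has no nonzero cuspidal submodule or quotient. Moreover $\partial_\sigma S=0$ if $\sigma\notin\tau$, and $\partial_\sigma S\in\mathrm{mod}_{Y_{\tau-\sigma}}$ if $\sigma\in\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{HC}, $S$ is the image of some $f\in\End(Y_\tau)$. By the Mackey formula, $r_dY_\tau$ is a direct sum of modules $Y_{\tau'}\otimes Y_{\tau''}$ with $\tau=\tau'\sqcup\tau''$. Let $Z_1$ be the sum of the terms in which $\tau'$ has one member, and let $Z_2$ be the sum of the others.

As a $G_d$-module, $Z_1$ is semisimple and cuspidal, while $Z_2$ is a sum of properly induced modules. So $f$ preserves both, and $r_dS=f(Z_1)\oplus f(Z_2)$. The module $N_d(S):=f(Z_2)$ is both a submodule and a quotient of $Z_2$, so it has the stated property. The $\sigma$-isotypic part of $Z_1$ is $\sigma\otimes Y_{\tau-\sigma}^{\oplus m_\sigma}$ if $\sigma\in\tau$, and it is zero otherwise. On this part $f$ has the form $1\otimes f_\sigma$, and $\partial_\sigma S$ is the image of $f_\sigma$.
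\end{proof}

\begin{lem}\label{homs}
Let $S$ and $T$ be simple $kG_n$-modules. Then $\Hom_{kG_{n-d}}(\partial_\sigma S,\partial_\sigma T)$ is zero unless $S$ and $T$ have the same support $\tau$ and $\sigma\in\tau$. In that case it is isomorphic to
\[
\Hom_{\HH_{m_\sigma-1}}\bigl(D_\sigma(S),D_\sigma(T)\bigr)\otimes\bigotimes_{\rho\neq\sigma}\Hom_{\HH_{m_\rho}}\bigl(D_\rho(S),D_\rho(T)\bigr).
\]
\end{lem}

\begin{proof}
Let $\tau$ and $\tau'$ be the supports of $S$ and $T$. By Lemma \ref{split}, a nonzero map $\partial_\sigma S\to\partial_\sigma T$ forces $\sigma$ to lie in both, and it yields a nonzero map $Y_{\tau-\sigma}\to Y_{\tau'-\sigma}$. Hence $\tau=\tau'$. By adjunction,
\[
\Hom(Y_{\tau-\sigma},\partial_\sigma S)\cong\Hom(\sigma\times Y_{\tau-\sigma},S)\cong\Hom(Y_\tau,S)
\]
as $\HH_{\tau-\sigma}$-modules, and likewise for $T$. Now apply Lemmas \ref{cab} and \ref{HC}.
\end{proof}

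For the rest of this section we fix simple $kG_n$-modules $S$ and $T$. Given an extension of $S$ by $T$, we apply $r_d$, take the component between the summands $C_d(S)$ and $C_d(T)$, and restrict it to $G_d$. Distinct cuspidal simple $kG_d$-modules lie in different blocks by Lemma \ref{cusp}. So we obtain an element of
\[
\Ext^1_{kG_d}\bigl(C_d(S),C_d(T)\bigr)=\bigoplus_{d(\sigma)=d}\Ext^1_{kG_d}(\sigma,\sigma)\otimes\Hom_k(\partial_\sigma S,\partial_\sigma T).
\]
This element is $G_{n-d}$-invariant, because it is restricted from $G_d\times G_{n-d}$. We have thus defined a linear map
\[
\Psi_d:\Ext^1_{kG_n}(S,T)\to\bigoplus_{d(\sigma)=d}\Ext^1_{kG_d}(\sigma,\sigma)\otimes\Hom_{kG_{n-d}}(\partial_\sigma S,\partial_\sigma T).
\]
We put $\Psi:=(\Psi_1,\dots,\Psi_n)$.

\subsection{The kernel of $\Psi$}

\begin{lem}\label{ideal}
Let $P=LU$ be a standard parabolic subgroup of $G=G_d$, with $L=G_a\times G_b$. Then $I_L=I_a\otimes kG_b+kG_a\otimes I_b$, and
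\[
e_UI_d=I_L\,e_U\,kG,\qquad I_d\,e_U=kG\,e_U\,I_L .
\]
\end{lem}

\begin{proof}
The quotient $(\OO G_a/\tilde I_{G_a})\otimes(\OO G_b/\tilde I_{G_b})$ of $\OO L$ is $\OO$-free, and its irreducible characters are the basic characters of $L$. So it equals $\OO L/\tilde I_L$. This gives the first assertion.

Let $\epsilon_L\in KL$ be the sum of the central idempotents of the non-basic characters, so that $\tilde I_L=\OO L\cap\epsilon_LKL$. Then $\tilde I_LX=X\cap\epsilon_LKX$ for every projective $\OO L$-module $X$. Harish-Chandra restriction respects Lusztig series, so $\epsilon_Le_U=e_U\epsilon_G$. For the projective module $X=e_U\OO G$ we obtain
\[
\tilde I_L\,e_U\OO G=e_U\OO G\cap e_U\epsilon_GKG=e_U\tilde I_G .
\]
Taking images in $kG$ gives one of the two displayed equalities. The other is proved in the same way with right modules.
\end{proof}

In particular, if $I_n$ annihilates a module $M$, then $I_d$ annihilates $r_dM$.

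\begin{prop}\label{kernel}
The kernel of $\Psi$ is $\Ext^1_{\Sch_n}(S,T)$.
\end{prop}

\begin{proof}
Let $0\to T\to M\to S\to0$ be an extension. If $I_nM=0$, then $\Psi_d(M)$ is represented by an $\Sch_d$-module, and so it vanishes by Lemma \ref{schur}.

Conversely, suppose that $\Psi(M)=0$. We prove by induction on $d$ that $I_d$ annihilates the $G_d$-module $X:=r_dM$. The case $d=n$ is what we want.

Let $LU$ be a parabolic subgroup of $G_d$ with $L=G_a\times G_b$ and $a,b>0$. Then $r_LX=r_{G_a\times G_b\times G_{n-d}}M$. As a $G_a$-module, this embeds in $r_aM$. As a $G_b$-module it embeds in $r_bM$, since Harish-Chandra restriction does not depend on the parabolic subgroup. So $I_Le_UX=0$ by induction. Lemma \ref{ideal} now gives
\[
e_UI_dX=0,\qquad I_d\,e_UX=0 .
\]
Let $X_0$ be the largest submodule of $X$ annihilated by $I_d$. The two equalities hold for all such $L$, so both $I_dX$ and $X/X_0$ are cuspidal. For $d=1$ this conclusion is automatic.

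Consider the exact sequence
\[
0\to C_d(T)\oplus N_d(T)\to X\to C_d(S)\oplus N_d(S)\to0 .
\]
Its outer terms are annihilated by $I_d$. So $I_dX$ is a cuspidal submodule of the left-hand term, and Lemma \ref{split} gives $I_dX\subseteq C_d(T)$. Likewise $X/X_0$ is a cuspidal quotient of the right-hand term, and $N_d(S)$ maps to zero in it. Let $X_1\subseteq X$ be the preimage of $C_d(S)$. Then $X=X_0+X_1$, and so $I_dX=I_dX_1$.

The module $X_1/N_d(T)$ represents $\Psi_d(M)=0$. It is therefore isomorphic to $C_d(T)\oplus C_d(S)$, which is annihilated by $I_d$. Hence $I_dX\subseteq N_d(T)\cap C_d(T)=0$.
\end{proof}

\subsection{The image of $\Psi$}

\begin{prop}\label{onto}
The map $\Psi$ is surjective.
\end{prop}

\begin{proof}
Let $V=\F_q^n$ and $G=G_n$. For a subspace $B\subseteq V$, let $P_B$ be its stabilizer and put $Q_B:=\{g\in G\mid(g-1)V\subseteq B\}$. The restriction map $Q_B\to\GL(B)$ is surjective, and its kernel is the unipotent radical of $P_B$. Let $A_d$ be the span of the first $d$ basis vectors. For $X\in\{S,T\}$, Lemma \ref{split} gives a $P_{A_d}$-equivariant inclusion $\iota_d:C_d(X)\to X$ and a $P_{A_d}$-equivariant projection $\pi_d:X\to C_d(X)$.

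Fix $\sigma$ with $d(\sigma)=d$, a $1$-cocycle $\eta:G_d\to\End_k(\sigma)$, and $\varphi\in\Hom_{kG_{n-d}}(\partial_\sigma S,\partial_\sigma T)$. Put $A=A_d$. Then
\[
z_A(g):=\iota_d\circ\bigl(\eta(g|_A)\otimes\varphi\bigr)\circ\pi_d
\]
is a $1$-cocycle of $P_A$ with values in $\Hom_k(S,T)$. We define
\[
\xi:=\cores_{P_A}^G[z_A]\in H^1\bigl(G,\Hom_k(S,T)\bigr)=\Ext^1_{kG}(S,T).
\]
It suffices to show that $\Psi_d(\xi)=[\eta]\otimes\varphi$ and that $\Psi_{d'}(\xi)=0$ for $d'\neq d$.

Let $1\leq d'\leq n$, and put $A'=A_{d'}$ and $Q=Q_{A'}$. The map $\theta(f):=\pi_{d'}\circ f\circ\iota_{d'}$ on $\Hom_k(S,T)$ is $Q$-equivariant. By definition, $\Psi_{d'}(\xi)$ is the restriction of $\theta_*\res^G_Q\xi$ to the subgroup $G_{d'}$ of $Q$. The double coset formula gives
\[
\theta_*\res^G_Q\xi=\sum_B\cores_{Q\cap P_B}^Q\bigl[\theta\circ z_B|_{Q\cap P_B}\bigr].
\]
Here $B=gA$ runs over representatives of the $Q$-orbits of $d$-dimensional subspaces, and $z_B$ is the conjugate of $z_A$ by $g$. For $B=A$ we take $g=1$.

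Every value of $z_B$ has image in $C_B:=gC_d(T)$. As a $Q_B$-module, $C_B$ is inflated from a cuspidal $\GL(B)$-module. Put $F:=B\cap A'$. The map $\pi_{d'}:C_B\to C_{d'}(T)$ is equivariant for $Q_F\subseteq Q_B\cap Q$. One of the following cases applies.

\medskip
\emph{Case 1.} $F=0$. Then $Q\cap P_B$ acts trivially on $B$, so $z_B$ vanishes on it.

\medskip
\emph{Case 2.} $0\neq F\neq B$. Let $u$ lie in the unipotent radical of the stabilizer of $F$ in $\GL(B)$. Extend $u-1:B/F\to F$ to a linear map $V/A'\to F$. This gives an element of $Q_F$ which acts as $u$ on $B$ and trivially on $A'$. So $\pi_{d'}|_{C_B}$ factors through the coinvariants of this unipotent radical. These vanish by cuspidality, and hence $\theta\circ z_B=0$.

\medskip
\emph{Case 3.} $0\neq F\neq A'$. In the same way, each element of the unipotent radical of the stabilizer of $F$ in $\GL(A')$ extends to an element of $Q_F$ which acts trivially on $B$. So $\pi_{d'}(C_B)$ consists of invariants of this unipotent radical in $C_{d'}(T)$. These vanish, and again $\theta\circ z_B=0$.

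\medskip
\emph{Case 4.} $B=A'$. This happens only for $d'=d$. Then $Q\subseteq P_B$, and the corresponding term restricts to $[\eta]\otimes\varphi$ on $G_d$.

\medskip
Only Case 4 contributes to the sum, and the proposition follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.}
By Propositions \ref{kernel} and \ref{onto},
\[
\Ext^1_{kG_n}(S,T)\big/\Ext^1_{\Sch_n}(S,T)\cong\bigoplus_\sigma\Ext^1(\sigma,\sigma)\otimes\Hom_{kG_{n-d(\sigma)}}(\partial_\sigma S,\partial_\sigma T).
\]
The first tensor factor is given by Theorem \ref{main1}, and the second by Lemma \ref{homs}. If $c(\sigma)\geq2$, then $\HH_{m_\sigma-1}(q^{d(\sigma)})=k\Sym_{m_\sigma-1}$. Both parts of the theorem now follow from Schur's lemma. \qed

\section{Self-extensions and first cohomology}

We now specialize Theorem \ref{main2}, first to $S=T$ and then to $S=k$. The residue of a node $(i,j)$ of a partition is $j-i$ modulo $\ell$. A removable node $R$ is \emph{normal} if one can assign to each addable node $R'$ above $R$ of the same residue a removable node of that residue strictly between $R$ and $R'$, with distinct nodes assigned to distinct $R'$. The top removable node is always normal, so $1\leq\nor(\lambda)\leq|\lambda|$ for $\lambda\neq\emptyset$.

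\medskip
\noindent\textbf{Proof of Theorem \ref{main3}.}
We have $\Ext^1_{\Sch_n}(S,S)=0$ by Lemma \ref{schur}. By Kleshchev's branching rule \cite[Theorem 11.2.7]{K}, $\dim\End_{k\Sym_{m-1}}(D^\lambda)=\nor(\lambda)$ for every $\ell$-regular partition $\lambda$ of $m\geq1$. Now apply Theorem \ref{main2}. \qed

\begin{cor}
Let $S$ be a simple $kG_n$-module. Then $\dim\Ext^1_{kG_n}(S,S)\leq n/e$. Moreover, $\Ext^1_{kG_n}(S,S)=0$ if and only if $c(\sigma)=1$ for every $\sigma$ in the cuspidal support of $S$.
\end{cor}

\begin{proof}
Each term in Theorem \ref{main3} lies between $1$ and $m_\sigma$, and $e$ divides $d(\sigma)$ whenever $c(\sigma)\geq2$.
\end{proof}

By Lemma \ref{cusp}, the unipotent blocks of $G_d$ contain one cuspidal simple module if $d=1$ or $d=e\ell^r$ with $r\geq0$, and none otherwise. So the simple modules in the unipotent blocks of $G_n$ are labelled by the sequences $(\mu;\lambda^0,\lambda^1,\dots)$ of partitions with
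\[
|\mu|+\sum_{r\geq0}e\ell^r|\lambda^r|=n .
\]
Here each $\lambda^r$ is $\ell$-regular, while $\mu$ is $e$-regular if $e>1$ and empty if $e=1$.

\begin{cor}
Let $S$ be the simple module with label $(\mu;\lambda^0,\lambda^1,\dots)$.

1) Suppose that $\ell$ is odd and $q$ is a primitive root modulo $\ell^2$. Then $\Ext^1_{kG_n}(S,T)=\Ext^1_{\Sch_n}(S,T)$ for every simple module $T$. In particular $\Ext^1_{kG_n}(S,S)=0$.

2) In all other cases, $\dim\Ext^1_{kG_n}(S,S)=\sum_{r\geq0}\nor(\lambda^r)$.
\end{cor}

\begin{proof}
The trivial module of $G_1$ has at least two lifts exactly when $e=1$. The cuspidal modules with $d>1$ are covered by Lemma \ref{onelift}. Now apply Theorems \ref{main2} and \ref{main3}.
\end{proof}

For $\ell\nmid q-1$, Theorem \ref{main2} gives back the isomorphism $H^1(G_n,T)\cong\Ext^1_{\Sch_n}(k,T)$ of \cite{CPS}. The remaining primes are covered by the following result. Let $1$ denote the trivial module of $G_1$, and normalize the labels so that $D_1(k)$ is the trivial module of $\Sym_n$.

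\begin{cor}
Suppose that $\ell\mid q-1$ and $n\geq2$, and let $T$ be a simple $kG_n$-module. Then
\[
\dim H^1(G_n,T)=\dim\Ext^1_{\Sch_n}(k,T)+\epsilon .
\]
Here $\epsilon=1$ if $T=k$, or if $\ell\nmid n$ and $T$ has support $\{1,\dots,1\}$ with $D_1(T)=D^{(n-1,1)}$. In all other cases $\epsilon=0$.
\end{cor}

\begin{proof}
By Theorem \ref{main2}, $\epsilon=0$ unless $T$ has support $\{1,\dots,1\}$. In that case $\epsilon=\dim\Hom_{k\Sym_n}(k^n,D_1(T))$ by Frobenius reciprocity, where $k^n$ is the natural permutation module. The head of $k^n$ is $k$ if $\ell\mid n$, and it is $k\oplus D^{(n-1,1)}$ otherwise.
\end{proof}

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{evaluation}.}
Write $s=(z_1,\dots,z_d)$ and substitute $x_i=z_i(1+tu_i)$, where $t,u_1,\dots,u_d$ are indeterminates. We expand each term of $\Sh_j(f)$ as a Laurent series in $t$. The value we want is the constant term of the sum.

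The factor $x_i-x_l$ vanishes at $t=0$ exactly when $z_l=z_i$, and then it equals $z_l(u_i-u_l)t$. The factor $x_i^q-x_l$ vanishes at $t=0$ exactly when $z_l=z_i^q$, and then its leading term is $z_l(qu_i-u_l)t$.

Fix $J$, and let $s_1$ be the multiset $(z_i)_{i\in J}$. Let $\alpha_x$ and $m_x$ be the multiplicities of $x$ in $s_1$ and in $s$. Since $m_{x^q}=m_x$, the product attached to $J$ has order
\[
\sum_x\alpha_x(m_{x^q}-\alpha_{x^q})-\sum_x\alpha_x(m_x-\alpha_x)=\frac12\sum_x(\alpha_x-\alpha_{x^q})^2
\]
in $t$. So no term has a pole, and only the terms with $s_1$ stable contribute.

Suppose that $s_1$ is stable, with complement $s_2$. Put $\kappa(x,x')=x-x'$ for $x\neq x'$, and $\kappa(x,x)=x$. In the leading coefficient of the numerator, the part which does not involve the $u_i$ is $\prod_{x\in s_1,\,x'\in s_2}\kappa(x^q,x')$. In the denominator it is $\prod_{x\in s_1,\,x'\in s_2}\kappa(x,x')$. These two products are equal because $s_1$ is stable.

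It follows that the sets $J$ which give $s_1$ together contribute $f(s_1)\prod_o\Phi_o$, where $\Phi_o$ is defined as follows. Let $o=\{x^{q^r}\mid r\in\Z/\delta\Z\}$ with $\delta=|o|$, and put $m=m_o(s)$ and $\alpha=m_o(s_1)$. Rename the variables $u_i$ with $z_i=x^{q^r}$ as $u_{r,1},\dots,u_{r,m}$. Then
\[
\Phi_o=\sum_{(J_r)}\ \prod_{r\in\Z/\delta\Z}\frac{\prod_{i\in J_r,\ l\notin J_{r+1}}(qu_{r,i}-u_{r+1,l})}{\prod_{i\in J_r,\ l\notin J_r}(u_{r,i}-u_{r,l})},
\]
where each $J_r$ runs over the subsets of $\{1,\dots,m\}$ of size $\alpha$.

The function $\Phi_o$ is symmetric in each of the $\delta$ groups of variables, and its product with the $\delta$ Vandermonde determinants is a polynomial. So $\Phi_o$ is a polynomial. It is homogeneous of degree zero, and hence constant. We compute it by setting $u_{r,i}=q^rw_i$ for $0\leq r<\delta$, with indeterminates $w_i$. A term then vanishes unless $J_0\subseteq J_1\subseteq\dots\subseteq J_{\delta-1}$, that is, unless all the $J_r$ are equal. In the remaining terms the product over $r$ telescopes, and \eqref{HLid} gives
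\[
\Phi_o=\sum_{|J|=\alpha}\ \prod_{i\in J,\ l\notin J}\frac{q^\delta w_i-w_l}{w_i-w_l}=\qbin{m}{\alpha}{q^\delta}.
\]
Summing over the stable multisets $s_1$, we obtain the stated formula. \qed

\end{document}
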